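\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\osp}{{\mathfrak{osp}}}
\newcommand{\Sl}{{\mathfrak{sl}}}
\newcommand{\U}{{\rm U}}
\newcommand{\Uq}{{{\rm U}_q}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bfm}{{\mathbf m}}
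\newcommand{\bd}{{\boldsymbol\delta}}
\newcommand{\vs}{\varsigma}
\allowdisplaybreaks

\begin{document}

\title[Representations of $\Uq(\Sl(1|2n+1)^{(4)})$]{Vertex operator and finite dimensional representations of the quantum affine superalgebra $\Uq(\Sl(1|2n+1)^{(4)})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g=\Sl(1|2n+1)^{(4)}$ with $n\ge1$. We realise the level $1$ irreducible integrable highest weight representations of $\Uq(\g)$ by vertex operators on Fock spaces built from odd symmetric functions. We also classify the finite dimensional irreducible representations. They are parametrised by $n+1$ polynomials subject to one coprimality condition, and their highest weight spaces are Clifford modules. Together with the work of Xu and Zhang, this settles both problems at generic $q$ for all four series of affine Kac-Moody superalgebras without isotropic simple roots.
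\end{abstract}
\subjclass[2020]{17B37, 17B69}
\keywords{quantum affine superalgebras; vertex operators; odd symmetric functions; Drinfeld polynomials}
\maketitle

\section{Introduction}

Apart from ordinary affine Lie algebras, the affine Kac-Moody superalgebras without isotropic simple roots form four series \cite{K78}:
\begin{equation}\label{eq:list}
\osp(1|2n)^{(1)},\quad \Sl(1|2n)^{(2)},\quad \osp(2|2n)^{(2)},\quad \Sl(1|2n+1)^{(4)}.
\end{equation}
For the quantisations of the first three, Xu and Zhang \cite{XZ1,XZ2} constructed the level $1$ representations by vertex operators and classified the finite dimensional simple modules. Their theorems extend those of Frenkel and Jing \cite{FJ,Jn} and of Chari and Pressley \cite{CP0,CP2}. Work on other types includes the classification for untwisted type $A$ \cite{Zh}, the study of $\Uq(\osp(2m+1|2n)^{(1)})$ in \cite{WLZ}, and the classification for orthosymplectic Yangians recently completed in \cite{HL}.

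The last series in \eqref{eq:list}, also written $A(0,2n)^{(4)}$, lies outside the methods of \cite{XZ1,XZ2}. These use Drinfeld realisations obtained from correspondences $q\mapsto-q$ with ordinary quantum affine algebras, whereas the corresponding operation on root data returns the fourth series to itself \cite{XZ}. Moreover its null root is odd, and its imaginary root vectors fail to commute even at level $0$. Characters of integrable highest weight modules are known \cite{BKM,KKO}, and Li \cite{Li} has found a PBW basis of the positive part for $n=1$. To our knowledge, neither a vertex operator construction nor a classification of finite dimensional simple modules has been given for this quantum superalgebra, for any $n$.

We prove both results, for all $n$ and generic $q$, in Theorems \ref{th:vo} and \ref{th:fd}. We work with Chevalley generators throughout, and neither assume nor establish a Drinfeld realisation.

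The vertex operators follow the pattern of \cite{FJ,Jn}, with one essential change. At the short simple root, the polynomial Fock space is replaced by the noncommutative algebra of odd symmetric functions of Ellis and Khovanov \cite{EK}. One formula then gives both level $1$ modules, including the one of spinoral type, and both Fock spaces are irreducible.

The classification has a different form from that for the other three series. Besides $n$ Drinfeld polynomials $P_1,\dots,P_n$ there is an extra polynomial $Q$, and $P_n(t)$ must be coprime to $P_n(-t)$. The highest weight space has dimension $2^{\lceil \deg P_n/2\rceil}$. The main step is to determine the algebra which acts on highest weight spaces; it is again given by odd symmetric functions. The description of its simple modules is close in form and method to that of Poletaeva and Serganova \cite{PS} for the queer Yangian $YQ(1)$.

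\section{The quantum affine superalgebra}

Let $\K$ be an algebraic closure of $\mathbb C(q^{1/2})$, where $q^{1/2}$ is an indeterminate. Take orthonormal vectors $\epsilon_1,\dots,\epsilon_n$ and a null vector $\delta$ orthogonal to them. The simple roots of $\g=\Sl(1|2n+1)^{(4)}$ are
\[
\alpha_0=\delta-\epsilon_1,\qquad \alpha_i=\epsilon_i-\epsilon_{i+1}\quad(0<i<n),\qquad \alpha_n=\epsilon_n,
\]
and only $\alpha_0$ is odd. For $n\ge2$ the Dynkin diagram is
\[
\underset{\alpha_0}{\bullet}\Longleftarrow\underset{\alpha_1}{\circ}-\cdots-\underset{\alpha_{n-1}}{\circ}\Longrightarrow\underset{\alpha_n}{\circ}.
\]
The Cartan matrix $a_{ij}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$ is that of $D_{n+1}^{(2)}$, which means $A_1^{(1)}$ if $n=1$. Removing $\alpha_0$ leaves $\dot\g=\mathfrak{so}(2n+1)$, whose weight lattice and fundamental weights we denote by $P$ and $\omega_1,\dots,\omega_n$. Set $q_i=q^{(\alpha_i,\alpha_i)/2}$, and write $[x]$ for the parity of $x$.

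\begin{defi}
The superalgebra $\Uq(\g)$ over $\K$ has generators $e_i,f_i,k_i^{\pm1}$ $(0\le i\le n)$, of which only $e_0,f_0$ are odd. The $k_i$ commute, and
\begin{gather}
\begin{gathered}
k_ie_jk_i^{-1}=q^{(\alpha_i,\alpha_j)}e_j,\qquad k_if_jk_i^{-1}=q^{-(\alpha_i,\alpha_j)}f_j,\\
e_if_j-(-1)^{[e_i][f_j]}f_je_i=\delta_{ij}\frac{k_i-k_i^{-1}}{q_i-q_i^{-1}},
\end{gathered}\label{eq:chev}\\
\Ad_{e_i}^{1-a_{ij}}(e_j)=\Ad_{f_i}^{1-a_{ij}}(f_j)=0\qquad(i\ne j).\label{eq:serre}
\end{gather}
Here $\Ad_{e_i}(x)=e_ix-(-1)^{[e_i][x]}k_ixk_i^{-1}e_i$ and $\Ad_{f_i}(x)=f_ix-(-1)^{[f_i][x]}k_i^{-1}xk_if_i$.
\end{defi}

We use the coproduct with $\Delta(e_i)=e_i\otimes1+k_i\otimes e_i$, $\Delta(f_i)=f_i\otimes k_i^{-1}+1\otimes f_i$ and $\Delta(k_i)=k_i\otimes k_i$. The element $\gamma=k_0k_1\cdots k_n$ is central. Modules are $\Z_2$-graded, homomorphisms are even, and $\Pi$ reverses the grading of a module. For signs $\varepsilon_0,\dots,\varepsilon_n$ there is an automorphism
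\[
\iota_\varepsilon:\quad e_i\mapsto e_i,\quad f_i\mapsto\varepsilon_if_i,\quad k_i\mapsto\varepsilon_ik_i.
\]

\subsection{Rank one subalgebras}\label{sec:rank1}
Put $v_0=\sqrt{-1}\,q_0$ and $v_i=q_i$ for $i>0$. Call operators $(e,f,k)$ on a superspace $M$ an \emph{$i$-triple} if $k$ is diagonalisable, $e,f$ are locally nilpotent, and, after rescaling $f$, they have the parities and satisfy the relations of $(e_i,f_i,k_i)$.

An $i$-triple makes $M$ an integrable $\U_{v_i}(\Sl_2)$-module; for $i=0$ one first multiplies $f$ and $k$ by the parity operator. Thus $M=\bigoplus_{m\in\Z}M[m]$, where $k$ has eigenvalues $\pm v_i^m$ on $M[m]$. For $m\ge0$ the maps $e^m:M[-m]\to M[m]$ and $f^m:M[m]\to M[-m]$ are bijective. A vector $v\in M[m]$ is killed by $e$ if and only if $f^{m+1}v=0$, and such vectors generate $M$ under $f$. The same holds with $e,m$ and $f,-m$ interchanged.

The next lemma is standard; for part (3) compare \cite[Appendix B]{KMPY}.

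\begin{lem}\label{lem:rank1}
Let $(e,f,k)$ be an $i$-triple on $M$ and let $X$ be an operator on $M$.
\begin{enumerate}
\item Suppose $kXk^{-1}=q_i^pX$. If $p>0$ and $Xf=\pm fX$, or if $p<0$ and $Xe=\pm eX$, then $X=0$.
\item If $i\ne0$ and $X$ commutes with $k$ and with one of $e,f$, then it commutes with both.
\item Operators which satisfy \eqref{eq:chev}, with commuting $k_i$, and form an $i$-triple for every $i$, also satisfy \eqref{eq:serre}.
\end{enumerate}
\end{lem}
\begin{proof}
By symmetry assume $Xf=\pm fX$. If $v\in M[m]$ and $ev=0$, then $Xv\in M[m+p]$ is killed by $f^{m+1}$. This forces $Xv=0$ if $p>0$, and $eXv=0$ if $p=0$. Parts (1) and (2) follow by applying powers of $f$.

By induction on $r$, \eqref{eq:chev} shows that the supercommutator of $f_i$ with $\Ad_{e_i}^r(e_j)$ is a multiple of $(1-v_i^{2r-2}q^{2(\alpha_i,\alpha_j)})\Ad_{e_i}^{r-1}(e_j)k_i^{-1}$. This vanishes for $r=1-a_{ij}$, because $a_{0j}$ is even. Now apply (1), and argue likewise for the $f$'s.
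\end{proof}

\subsection{Roots and characters}
Define
\begin{equation}\label{eq:N}
\sum_{d\ge0}N_dt^d=\prod_{r\ge1}\frac1{(1-t^r)(1-t^{2r})^{n-1}}.
\end{equation}
Let $\Lambda_0,\dots,\Lambda_n$ be the affine fundamental weights. For $\Lambda=\sum m_i\Lambda_i$ with $m_i\in\Z_{\ge0}$, let $L(\Lambda)$ be the simple module generated by an even vector $v$ with $e_iv=0$ and $k_iv=v_i^{m_i}v$. Up to $\iota_\varepsilon$ and $\Pi$, these are all the integrable simple highest weight modules. The level is $m_0+2m_1+\dots+2m_{n-1}+m_n$, so level $1$ means $\Lambda=\Lambda_0$ or $\Lambda_n$. We shall use the following known results.

\begin{prop}\label{prop:known}
\begin{enumerate}
\item {\rm(\cite{K78,Y99})} The positive part $\mathfrak n^+$ of $\g$ is presented by the Serre relations. Its real roots have the form $\beta+r\delta$, where $\beta$ is a root of $\dot\g$ or $\pm2\epsilon_i$. For $r>0$, the root space of $r\delta$ is odd of dimension $1$ if $r$ is odd. It is even of dimension $n+1$ if $r\equiv2$, and even of dimension $n$ if $r\equiv0\pmod4$.
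\item {\rm(\cite{KKO}; see \cite{BKM} for even $m_0$)} $L(\Lambda)$ has the same character as the simple $D_{n+1}^{(2)}$-module of highest weight $\Lambda$.
\item {\rm(\cite[\S12.13]{K90})} For $(\Lambda,\omega)=(\Lambda_0,0)$ or $(\Lambda_n,\omega_n)$, the weights of the latter module are
\begin{equation}\label{eq:wt}
\Lambda+\mu-\omega-\big(d+(\mu,\mu)-(\omega,\omega)\big)\delta,\qquad \mu\in\omega+\Z^n,\quad d\ge0,
\end{equation}
with multiplicities $N_d$.
\end{enumerate}
\end{prop}

\section{Vertex operator representations}

We treat the two level $1$ modules together. Let
\[
(\Lambda,\omega,\vs)=(\Lambda_n,\omega_n,1)\quad\text{or}\quad(\Lambda_0,0,-1),\qquad\text{and put}\quad c=-\vs q.
\]

\subsection{The Fock space}
In this section $u,z,w$ are invertible \emph{odd} variables. They anticommute with one another and with odd coefficients, and their squares are central. Call a series $\Omega(u)=1+\sum_{r\ge1}h_ru^r$, with $h_r$ of parity $r$ in some superalgebra, \emph{admissible} if
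\begin{equation}\label{eq:adm}
(1+z^{-1}u)\,\Omega(u)\Omega(z)=\Omega(z)\Omega(-u)\,(1+z^{-1}u).
\end{equation}
Comparing coefficients, with $h_0=1$, shows that this is equivalent to
\[
\begin{aligned}
h_ah_b&=h_bh_a&&(a+b\text{ even}),\\
h_ah_b+(-1)^ah_bh_a&=(-1)^ah_{a+1}h_{b-1}+h_{b-1}h_{a+1}&&(a+b\text{ odd}).
\end{aligned}
\]
These relations define the superalgebra $H$ of odd symmetric functions. The products $h_{r_1}h_{r_2}\cdots$ indexed by partitions form a basis of $H$ \cite[\S2]{EK}.

Three facts follow directly from \eqref{eq:adm}. The series $1+yu$ is admissible for odd $y$. So is any series in $u^2$ with constant term $1$ and even central coefficients. Finally, a product of two admissible series is admissible if the coefficients of one supercommute with those of the other.

Let
\[
\cH=H\otimes\K[h_{i,r}\mid 1\le i<n,\ r\ge1],\qquad \deg h_r=r,\quad \deg h_{i,r}=2r,
\]
where the $h_{i,r}$ are even. The Hilbert series of $\cH$ is \eqref{eq:N}. Put $\Omega_n(u)=1+\sum h_ru^r$, and $\Omega_i(u)=1+\sum h_{i,r}u^{2r}$ for $i<n$. The Fock space is
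\[
\cF=\cH\otimes\bigoplus_{\mu\in\omega+\Z^n}\K e^\mu .
\]
For $g\in\cH$ of degree $d$, we give $g\otimes e^\mu$ the weight \eqref{eq:wt}, and the parity of the coefficient of $\delta$ displayed there. Operators on the two factors of $\cF$ are tensored without signs. Define
\[
T_ie^\mu=(-1)^{\lfloor\mu_i\rfloor}e^{\mu+\alpha_i}\quad(1\le i\le n),\qquad
\sigma e^\mu=\vs^{\lfloor\mu_1\rfloor+\dots+\lfloor\mu_n\rfloor}e^\mu .
\]
Then $T_iT_j=(-1)^{(\alpha_i,\alpha_j)}T_jT_i$ for $i\ne j$. Also $\sigma T_n=\vs T_n\sigma$, and $\sigma$ commutes with the other $T_i$.

\subsection{Construction of the level $1$ representations}
Let $\cL$ be the algebra of Laurent polynomials in $z,w$. Let $z^*$ be the operator on $\cL$ which substitutes $-z$ for $z$ and then multiplies by $z^{-1}$ on the left. Define $w^*$ similarly. The odd operators $z,z^*,w,w^*$ anticommute pairwise, and
\[
(z^*)^2=-z^{-2},\qquad z^*\cdot1=z^{-1}.
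\]
Together with their inverses they generate a superalgebra $\cD$. The super tensor product $\cD\otimes\cH$ acts on $\cL\otimes\cH$ from the left, and this action commutes with right multiplication by $\cH$. We complete these spaces with respect to the degree in $\cH$.

For $1\le i,j\le n$ put
\[
G^\pm_{ij}(z,u)=\begin{cases}
1,&|i-j|>1,\\
1-q^{\mp1}u^2/z^2,&|i-j|=1,\\[2pt]
\dfrac1{(1-u^2/z^2)(1-q^{\mp2}u^2/z^2)},&i=j<n,\\[10pt]
\dfrac{(1-z^{-1}u)(1-c^{\mp1}z^*u)}{(1-u^2/z^2)(1-q^{\mp2}u^2/z^2)},&i=j=n,
\end{cases}
\]
expanded in powers of $u$. Since $(1-yu)^{-1}=(1+yu)/(1+y^2u^2)$ for odd $y$, the three facts above show that there are homomorphisms
\[
\phi^\pm_{i,z}:\cH\to\cD\otimes\cH,\qquad \Omega_j(u)^{\pm1}\mapsto\Omega_j(u)^{\pm1}G^\pm_{ij}(z,u).
\]
Define the vertex operators by
\[
Y_i^\pm(z)g=\phi^\pm_{i,z}(g)\,\Omega_i(z)^{\mp1}\cdot1=\sum_{d\in\Z}z^d\,Y^\pm_{i,d}\,g,\qquad g\in\cH.
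\]
The operator $Y^\pm_{i,d}$ on $\cH$ has degree $d$, and is zero if $i<n$ and $d$ is odd. On $\cF$ set
\begin{align*}
X^+_{i,r}(g\otimes e^\mu)&=Y^+_{i,\,-2(\mu,\alpha_i)-(\alpha_i,\alpha_i)-r}\,g\otimes T_ie^\mu,\\
X^-_{i,r}(g\otimes e^\mu)&=q^{(\mu,\alpha_i)}\,Y^-_{i,\,2(\mu,\alpha_i)-(\alpha_i,\alpha_i)-r}\,g\otimes T_i^{-1}e^\mu .
\end{align*}
These have weights $\pm\alpha_i+r\delta$ and parity $r$. Write $q^\beta$ for the operator which acts by $q^{(\beta,\mu)}$ on $g\otimes e^\mu$.

\begin{theo}\label{th:vo}
The following formulae define an irreducible action of $\Uq(\g)$ on $\cF$, and $\cF\cong L(\Lambda)$. The element $\gamma$ acts by $q^{1/2}$ if $\vs=1$, and by $\sqrt{-1}\,q^{1/2}$ if $\vs=-1$. For $1\le i\le n$,
\[
e_i=X^+_{i,0},\qquad f_i=q_i^{-1}X^-_{i,0},\qquad k_i=q^{\alpha_i}.
\]
Finally,
\[
e_0=B_1q^{-\epsilon_1}\sigma,\qquad f_0=-\frac{q+1}{q\gamma(q_0-q_0^{-1})}\,\sigma q^{\epsilon_1}A_1,\qquad k_0=\gamma q^{-\epsilon_1},
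\]
where $A_n=X^+_{n,-1}$, $B_n=X^-_{n,1}$, and for $1\le j<n$,
\[
A_j=e_jA_{j+1}-q^{-1}A_{j+1}e_j,\qquad B_j=B_{j+1}f_j-qf_jB_{j+1}.
\]
\end{theo}

\subsection{Products of vertex operators}
Let $\theta$ be left multiplication by $h_1$ on $\cH$, and abbreviate $Y^\pm_d=Y^\pm_{n,d}$.

\begin{lem}\label{lem:ope}
For $i\ne j$ and $p=(\alpha_i,\alpha_j)$,
\begin{equation}\label{eq:ij}
Y^+_{i,a}Y^-_{j,b}=(-q)^pY^-_{j,b+2p}Y^+_{i,a-2p}.
\end{equation}
For $i<n$ and even $d$,
\begin{equation}\label{eq:ii}
Y^+_{i,-d}Y^-_{i,d}-q^2Y^-_{i,d+4}Y^+_{i,-d-4}=\frac{q^2-q^{-d}}{q^2-1}.
\end{equation}
For all $d$,
\begin{align}
Y^+_{-d}Y^-_d+(-1)^dc\,Y^-_{d+2}Y^+_{-d-2}&=\frac{(-1)^dc+c^{-d}}{(-1)^dc+1},\label{eq:R0}\\
Y^+_{1-d}Y^-_d+c\,Y^-_{d+2}Y^+_{-1-d}&=(-c)^{-d}\theta,\label{eq:R1}\\
Y^+_{-1-d}Y^-_d+c\,Y^-_{d+2}Y^+_{-3-d}&=\partial_d,\label{eq:R-1}\\
Y^\pm_d\theta-(-1)^d\theta Y^\pm_d&=\mp\big(1-(-1)^dc^{\mp1}\big)Y^\pm_{d+1},\label{eq:Rt}
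\end{align}
where $\partial_d$ is an operator depending only on the parity of $d$. Both $\theta$ and $\partial_d$ commute with all $Y^\pm_{i,a}$ with $i<n$.
\end{lem}
\begin{proof}
Put $s=z^{-1}w$ and $x=w^2/z^2=-s^2$. Let $\Phi=\phi^+_{i,z}\phi^-_{j,w}=\phi^-_{j,w}\phi^+_{i,z}$; the two composites agree on the generating series. We have
\begin{equation}\label{eq:prod}
\begin{aligned}
\sum w^bz^a\,Y^+_{i,a}Y^-_{j,b}\,g&=\Phi(g)\,\Omega_j(w)\,G^+_{ij}(z,w)\,\Omega_i(z)^{-1}\cdot1,\\
\sum z^aw^b\,Y^-_{j,b}Y^+_{i,a}\,g&=\Phi(g)\,\Omega_i(z)^{-1}G^-_{ji}(w,z)\,\Omega_j(w)\cdot1.
\end{aligned}
\end{equation}
Call these two series $S_+$ and $S_-$. Formula \eqref{eq:ij} follows from $1-q^{-1}x=-q^{-1}x(1-q/x)$.

Let $D(x)=(1-x)(1-q^{-2}x)$, so that $(1-1/x)(1-q^2/x)=q^2x^{-2}D(x)$. The expansions of $1/D(x)$ at $0$ and at $\infty$ differ by
\[
\Xi(x)=\frac{q^2\bd(x)-\bd(q^{-2}x)}{q^2-1},\qquad \bd(x)=\sum_{r\in\Z}x^r.
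\]
For $i=j<n$ we obtain $S_+-q^2x^{-2}S_-=\Phi(g)\Omega_i(w)\Omega_i(z)^{-1}\Xi(x)$. At $x=1$ the two series $\Omega_i$ cancel, and at $x=q^2$ the map $\Phi$ is the identity. Hence the part of total degree $0$ in $z,w$ is $\Xi(x)g$, which is \eqref{eq:ii}.

Now let $i=j=n$ and $\Omega=\Omega_n$, and put
\[
G=\Omega(w)(1-s)\Omega(z)^{-1},\qquad \nu=1-c^{-1}s\in\cL .
\]
Since $z^*w$ commutes with $\Omega(z)$ and $w^*z$ with $\Omega(w)$, \eqref{eq:prod} becomes
\[
S_+=\frac{\Phi(g)G\nu}{D(x)},\qquad
S_-=\frac{x^2\,\Phi(g)\,\Omega(z)^{-1}(1-s^{-1})\Omega(w)(1-cs^{-1})}{q^2D(x)},
\]
expanded at $0$ and $\infty$ respectively. Relation \eqref{eq:adm} with $u=-w$, together with $\Omega(w)s=s\Omega(-w)$, gives $\Omega(z)^{-1}(1-s^{-1})\Omega(w)=-Gs^{-1}$. Also $-s^{-1}(1-cs^{-1})=-cx^{-1}\nu$ and $c^2=q^2$. Therefore
\begin{equation}\label{eq:comm}
S_++cx^{-1}S_-=\Xi(x)\,\Phi(g)G\nu .
\end{equation}
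In each degree of $\cH$, the factor $\Phi(g)G\nu$ is a Laurent polynomial in $z,w$. We may thus evaluate it at $x=1$ and at $x=q^2$.

We have
\begin{equation}\label{eq:ws}
w(1-s)-(1-s)z=(x-1)z.
\end{equation}
As $s$ commutes with $\cH$, this gives $G=1-s$ at $x=1$.

We claim that $\Phi(g)G\nu=G\nu\,g$ at $x=q^2$. Since the left action commutes with right multiplication, it suffices to check this on generators. The $\Omega_j(u)$ with $j<n$ are fixed by $\Phi$ at this point. For the remaining series we have, at $x=q^2$,
\[
\Phi(\Omega(u))=\frac{(1+cw^*u)(1+w^{-1}u)\,\Omega(u)\,(1-z^{-1}u)(1-c^{-1}z^*u)}{\rho},
\]
where $\rho=(1+u^2/w^2)(1-u^2/z^2)$. Apply \eqref{eq:adm} first to the admissible series $\Omega(u)(1-z^{-1}u)$ in the variables $u,w$, and then to $\Omega$ in the variables $u,z$. This gives
\[
(1+w^{-1}u)\Omega(u)(1-z^{-1}u)\,G=G\,(1+z^{-1}u)\Omega(u)(1+w^{-1}u).
\]
Both $w^*u$ and $z^*u$ commute with $G$, so
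\begin{equation}\label{eq:move}
\rho\,\Phi(\Omega(u))G\nu=G\,(1+cw^*u)(1+z^{-1}u)\,\Omega(u)\,(1+w^{-1}u)(1-c^{-1}z^*u)\,\nu.
\end{equation}
When $w^2=c^2z^2$,
\[
w^{-1}\nu=w^{-1}+c^{-1}z^{-1}=c^{-1}z^*\nu,\qquad z^{-1}\nu=z^{-1}-cw^{-1}=-cw^*\nu .
\]
For odd $y_1,y_2\in\cD$ with $(y_1+y_2)\nu=0$, we have $(1+y_1u)(1+y_2u)\nu=(1+y_1^2u^2)\nu$. This remains true with $\Omega(u)\nu$ in place of $\nu$, since the $y_i$ commute with $\Omega(u)$. Hence the two pairs of linear factors in \eqref{eq:move} act by $1-u^2/z^2$ and $1+u^2/w^2$. Their product is $\rho$, and the claim follows.

The right side of \eqref{eq:comm} is now
\[
\frac{q^2\bd(x)\,\Phi(g)(1-s)\nu-\bd(q^{-2}x)\,G\nu\,g}{q^2-1}.
\]
The first term has total degree at most $0$ in $z,w$, and the second at least $0$. On the left side, the coefficient of $z^aw^b$ is $\big((-1)^{ab}Y^+_aY^-_b+cY^-_{b+2}Y^+_{a-2}\big)g$.

In degree $0$ the right side is $\big(1-c^{-1}x-(1+c^{-1})s\big)\Xi(x)g$, which gives \eqref{eq:R0}. By \eqref{eq:ws}, the degree $1$ part of $G$ is $(1-x)zh_1$. The right side in degree $1$ is therefore $\bd(q^{-2}x)z\nu\,h_1g$, which gives \eqref{eq:R1}. In degree $-1$ only $\bd(x)$ occurs, so $\partial_d=\partial_{d+2}$.

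The operator $\partial_d$ is formed from the degree $-1$ component of $\Phi$. This component is linear over $\K[h_{i,r}]$, and commutes with any substitution which multiplies the $\Omega_j(u)$ by scalar series in $u^2$. The same is true of $\theta$. Hence both commute with $Y^\pm_{i,a}$ for $i<n$. Lastly, \eqref{eq:Rt} follows from $\phi^\pm_{n,z}(h_1)=h_1\mp(z^{-1}+c^{\mp1}z^*)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:vo}}
By \eqref{eq:wt}, every operator of weight $\beta+r\delta$ with $0\ne\beta\in\Z^n$ is locally nilpotent on $\cF$. So, by Lemma \ref{lem:rank1}(3), we obtain an action once \eqref{eq:chev} is verified. The relations describing conjugation by the $k_i$ are clear.

\subsubsection{The nodes $1,\dots,n$}
By \eqref{eq:ij} and the relations among the $T_i$, the operators $X^+_{i,r}$ and $X^-_{j,r'}$ commute for $i\ne j$. For $i<n$, \eqref{eq:ii} with $d=2(\mu,\alpha_i)-2$ is the required relation between $e_i$ and $f_i$.

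Write $X^\pm=X^\pm_{n,0}$, $A=A_n$, $B=B_n$ and $k=k_n$. On $\cH\otimes e^\mu$ put $m=2\mu_n$, so that $k=q^{m/2}$ and $c=(-1)^mq$. Take $d=m-1$ and $d=m-2$ in \eqref{eq:R0}, $d=m-1$ in \eqref{eq:R1}, and $d=m-2$ in \eqref{eq:R-1}. Together with \eqref{eq:Rt}, these give
\begin{equation}\label{eq:node-n}
\begin{aligned}
X^+X^--X^-X^+&=\tfrac q{q-1}(k-k^{-1})=:\kappa,\\
AB+BA&=\tfrac q{q+1}(k-\vs qk^{-1})=:\kappa',\\
AX^--\vs X^-A&=\vs qk^{-1}\theta=:\psi,\\
X^+B-\vs BX^+&=\partial k,\\
X^+\theta-\vs\theta X^+&=-(1+q^{-1})A,\\
B\theta+\vs\theta B&=(1-q)X^-.
\end{aligned}
\end{equation}
Here $\partial=\partial_m$ does not depend on $\mu$. The first line is the relation between $e_n$ and $f_n$. Since $\gamma^2=\vs q$, the second says that $(A,B,\gamma^{-1}k)$ is a $0$-triple.

\subsubsection{The relation between $e_0$ and $f_0$}
For $j<n$, $A_{j+1}$ commutes with $f_j$ and $B_{j+1}$ with $e_j$. Hence
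\begin{equation}\label{eq:step}
A_jf_j-f_jA_j=-q^{-1}k_j^{-1}A_{j+1},\qquad e_jB_j-B_je_j=-qB_{j+1}k_j .
\end{equation}
Let braces denote anticommutators, and suppose that $\{A_{j+1},B_{j+1}\}=aK+bK^{-1}$, where $K=q^{\epsilon_{j+1}}$ and $a,b\in\K$. Then $\{A_j,B_{j+1}\}=a(1-q^{-2})e_jK$, and \eqref{eq:step} yields
\begin{align*}
\{A_j,B_j\}&=a(1-q^{-2})(e_jKf_j-qf_je_jK)+k_j^{-1}\{A_{j+1},B_{j+1}\}\\
&=a\,k_jK+b\,(k_jK)^{-1}.
\end{align*}
By descending induction, $\{A_1,B_1\}=\frac q{q+1}(q^{\epsilon_1}-\gamma^2q^{-\epsilon_1})$. This is the relation between $e_0$ and $f_0$.

\subsubsection{The remaining relations for $n=1$}
The relations $e_1f_0=f_0e_1$ and $e_0f_1=f_1e_0$ amount to the vanishing of
\[
Z^+=X^+A-\vs qAX^+,\qquad Z^-=X^-B-\vs qBX^- .
\]
From \eqref{eq:node-n},
\begin{align*}
Z^+X^--\vs X^-Z^+&=\vs(\kappa A-qA\kappa)+(X^+\psi-\vs q\psi X^+),\\
AZ^-+\vs Z^-A&=\vs(X^-\kappa'-q\kappa'X^-)+(\psi B+\vs qB\psi).
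\end{align*}
The two summands on the right are $\pm\vs q(q+1)k^{-1}A$ in the first line and $\pm q(q-1)k^{-1}X^-$ in the second. Both lines therefore vanish. Lemma \ref{lem:rank1}(1), for the triples $(X^+,X^-,k)$ and $(A,B,\gamma^{-1}k)$, gives $Z^\pm=0$.

\subsubsection{The remaining relations for $n\ge2$}
Let $2\le j\le n$. Put $\vs_n=\vs$, and $\vs_j=1$ for $j<n$. By \eqref{eq:node-n} and \eqref{eq:step},
\[
e_jB_j-\vs_jB_je_j=R_jk_j,\qquad R_n=\partial,\quad R_j=-qB_{j+1}\ \ (j<n).
\]
Each $R_j$ commutes with $f_{j-1}$. For $j=n$ this is part of Lemma \ref{lem:ope}. For $j<n$ it follows from Lemma \ref{lem:rank1}(2), since $B_{j+1}$ commutes with $e_{j-1}$ and $k_{j-1}$. Thus
\[
e_jB_{j-1}-\vs_jB_{j-1}e_j=R_j(k_jf_{j-1}-qf_{j-1}k_j)=0.
\]
It follows that $e_jB_1=\vs_jB_1e_j$, so $e_0$ commutes with $e_j$. It also commutes with $k_j$, and hence with $f_j$.

In the same way $A_jf_j-\vs_jf_jA_j=k_j^{-1}R'_j$, where $R'_j$ is a multiple of $A_{j+1}$ or of $\theta$ and commutes with $e_{j-1}$. As $e_{j-1}k_j^{-1}=q^{-1}k_j^{-1}e_{j-1}$, we get $A_1f_j=\vs_jf_jA_1$. So $f_0$ commutes with $f_j$, and hence with $e_j$.

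For $j=1$ we need $e_1A_1=qA_1e_1$ and $f_1B_1=qB_1f_1$. These are the Serre relations $\Ad_{e_1}^2(A_2)=\Ad_{f_1}^2(B_2)=0$. The proof of Lemma \ref{lem:rank1}(3) applies to them, because $A_2$ commutes with $f_1$, $B_2$ commutes with $e_1$, and $(\alpha_1,\epsilon_2)=-1$.

\subsubsection{Irreducibility}
The vector $1\otimes e^\omega$ is killed by all $e_i$, and the $k_i$ act on it as on the generator of $L(\Lambda)$. So $L(\Lambda)$ is a graded subquotient of $\cF$. The two have the same character by Proposition \ref{prop:known}, whence $\cF\cong L(\Lambda)$. \qed

\begin{rem}
On $L(\Lambda_0)$ the eigenvalues of $k_0$ lie in $\sqrt{-1}\,q^{1/2+\Z}$. This module is the analogue of the type-{\bf s} modules of \cite{XZ1}.
\end{rem}

\section{Finite dimensional irreducible representations}

From now on all modules over $\Uq(\g)$ are finite dimensional, and $t$ is an ordinary commuting variable.

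\subsection{Classification of finite dimensional simple modules}
By a \emph{weight module} we mean a module $M=\bigoplus_{\mu\in P}M_\mu$ on which $\gamma$ acts by a root of unity $\gamma_M$, and $k_i$ acts on $M_\mu$ by $q^{(\alpha_i,\mu)}$ for $i\ge1$. It is \emph{normalised} if $\gamma_M\in\{1,\sqrt{-1}\}$. It has \emph{highest weight} $\lambda$ if $M_\lambda\ne0$ and all its weights lie in $\lambda-\sum_{i\ge1}\Z_{\ge0}\alpha_i$.

\begin{lem}\label{lem:norm}
Exactly one twist of a simple module by an automorphism $\iota_\varepsilon$ is a normalised weight module. The weights of a weight module $M$, counted with multiplicity, have sum $0$, and $\gamma_M^2=(-1)^{2\mu_1}$ for each of them.
\end{lem}
\begin{proof}
By Section \ref{sec:rank1}, the $k_i$ have joint eigenvalues $\pm v_i^{m_i}$, and each $m_i$ sums to zero over an eigenbasis. If $\gamma$ is a scalar, then $m_0+2m_1+\dots+2m_{n-1}+m_n$ is constant, hence zero. Thus $m_i=2(\mu,\alpha_i)/(\alpha_i,\alpha_i)$ for all $i$ and some $\mu\in P$. The operators $k_iq^{-(\alpha_i,\mu)}$ commute with $\Uq(\g)$, so on a simple module they are scalars. Their squares are $1$ for $i\ge1$ and $(-1)^{2\mu_1}$ for $i=0$. All the assertions follow.
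\end{proof}

Define divided powers by $e_j^{(r)}=q_j^{r(r-1)/2}e_j^r\prod_{a=1}^r(1-v_j^2)/(1-v_j^{2a})$, and put
\begin{align*}
\cP_{n,r}&=e_n^{(r)}\cdots e_1^{(r)}e_0^{(r)},\\
\cP_{i,r}&=\big(e_i^{(r)}\cdots e_{n-1}^{(r)}\big)\,e_n^{(2r)}\,\big(e_{n-1}^{(r)}\cdots e_i^{(r)}\big)\,\big(e_{i-1}^{(2r)}\cdots e_0^{(2r)}\big)\qquad(1\le i<n).
\end{align*}
These elements have weights $r\delta$ and $2r\delta$, so they preserve each $M_\mu$. Let $\cP_i(t)=\sum_{r\ge0}\cP_{i,r}t^r$. Products of divided powers are used in \cite{CP0} to produce Drinfeld polynomials for $\widehat{\Sl}_2$; compare also the Gelfand-Graev words of \cite{KM}.

A \emph{Drinfeld datum} is a tuple $\bP=(P_1,\dots,P_n;Q)$ of polynomials in $\K[t]$ with constant term $1$, such that $P_n(t)$ and $P_n(-t)$ are coprime. Write $P_n(t)=\prod_{j=1}^\ell(1-b_jt)$ with $\ell=\deg P_n$. Let $\Cl(b_1,\dots,b_\ell)$ be the Clifford superalgebra on anticommuting odd generators $\xi_j$ with $\xi_j^2=b_j$. Up to $\Pi$ it has a unique simple module $C(\bP)$, of dimension $2^{\lceil\ell/2\rceil}$. We let the $\cP_{i,r}$ act on it by
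\begin{equation}\label{eq:hw}
\cP_i(t)=P_i(t)\quad(i<n),\qquad \cP_n(t)=Q(t^2)\,(1+\xi_1t)\cdots(1+\xi_\ell t).
\end{equation}
Lemma \ref{lem:cl}(2) will show that the order of the $b_j$ does not matter.

\begin{theo}\label{th:fd}
\begin{enumerate}
\item For each Drinfeld datum $\bP$ there is a normalised simple module $V(\bP)$ whose highest weight space is $C(\bP)$ with the action \eqref{eq:hw}. It is unique up to isomorphism and $\Pi$, and its highest weight is
\[
\lambda=\sum_{i=1}^n(\deg P_i)\,\omega_i+2(\deg Q)\,\omega_n .
\]
\item Every finite dimensional simple $\Uq(\g)$-module is, up to $\iota_\varepsilon$ and $\Pi$, isomorphic to $V(\bP)$ for exactly one $\bP$.
\item If $\deg P_n$ is even, then $\gamma$ acts by $1$ and $V(\bP)\not\cong\Pi V(\bP)$. If $\deg P_n$ is odd, then $\gamma$ acts by $\sqrt{-1}$ and $V(\bP)\cong\Pi V(\bP)$.
\end{enumerate}
\end{theo}

The proof also gives the following statement about the spin modules $W_n(a)$, of dimension $2^{n+1}$, which are defined in Section \ref{sec:fund}.

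\begin{coro}\label{cor:spin}
Up to $\iota_\varepsilon$ and $\Pi$, every finite dimensional simple module is a subquotient of a tensor product of spin modules.
\end{coro}

\subsection{Proof of Theorem \ref{th:fd}}

\subsubsection{Restriction to the positive part}
Let $\U^+$ be the subalgebra generated by $e_0,\dots,e_n$, and let $\U^+_\delta$ be the sum of its components of weights $d\delta$, $d\ge0$. For ordinary quantum affine algebras, results like the next lemma appear in \cite{BT,Bo}.

\begin{lem}\label{lem:borel}
\begin{enumerate}
\item A $P\times\Z_2$-graded $\U^+$-stable subspace $N$ of a weight module $M$ is a submodule.
\item Each nonzero weight space of a simple weight module is simple over $\U^+_\delta$.
\item If $V,V'$ are normalised simple modules and $0\ne V_\lambda\cong V'_{\lambda'}$ over $\U^+_\delta$, then $\lambda=\lambda'$ and $V\cong V'$.
\end{enumerate}
\end{lem}
\begin{proof}
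(1) Let $\beta=\sum_\mu(\dim N_\mu)\mu$. For each $i$ the maps $e_i^m:N[-m]\to N[m]$ are injective, so $(\alpha_i,\beta)\ge0$. Since $\sum_{i=0}^n(\alpha_i,\beta)=0$, all these maps are bijective. Hence $N$ is generated under $e_i$ by the vectors $v\in N[-m]$, $m\ge0$, with $e_i^{m+1}v=0$. These are killed by $f_i$, so $N$ is stable under $f_i$.

(2) If $C\subset V_\lambda$ is a nonzero $\U^+_\delta$-submodule, then $\U^+C=V$ by (1), and so $C=V_\lambda$.

(3) Shift the grading of $V'$ by $\lambda-\lambda'$. Let $N\subset V\oplus V'$ be generated under $\U^+$ by the graph of the given isomorphism. Then $N_\lambda$ is that graph. By (1), $N$ projects onto both summands and meets each trivially. So it is the graph of a $\U^+$-isomorphism which shifts weights by $\lambda'-\lambda$. Lemma \ref{lem:norm} gives $\lambda=\lambda'$ and $\gamma_V=\gamma_{V'}$. Now $V\oplus V'$ is a weight module, and $N$ is a submodule by (1).
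\end{proof}

Define the \emph{height} to be the linear function with value $1$ on $\alpha_1,\dots,\alpha_n$ and $0$ on $\delta$. Let $J\subset\U^+_\delta$ be the span of the words in the $e_i$ which have a right factor of positive height. It is a two-sided ideal, and we set
\[
\cA=\U^+_\delta/J=\bigoplus_{d\ge0}\cA_d,
\]
where $\cA_d$ has weight $d\delta$. For $n=1$ a closely related subquotient is studied in \cite{Li}.

If $\lambda=\sum m_i\omega_i$ is a weight of maximal height of a weight module $M$, then $\lambda$ is dominant and $\cA$ acts on $M_\lambda$. For $r>m_i$, $\lambda-r\alpha_i$ is not a weight, as its reflection $\lambda+(r-m_i)\alpha_i$ is not. Since $\cP_{i,r}\in e_i^r\U^+$, we obtain
\begin{equation}\label{eq:vanish}
\cP_{i,r}M_\lambda=0\qquad(r>m_i).
\end{equation}

\subsubsection{Tensor products and fundamental modules}\label{sec:fund}
For $a\in\K^\times$, let $M(a)$ be the twist of $M$ by $e_0\mapsto ae_0$, $f_0\mapsto a^{-1}f_0$. For weight modules put $M\boxtimes M'=M\otimes M'(\gamma_M^{-1})$. On this module $e_i$ acts by $e_i\otimes1+q^{\alpha_i}\otimes e_i$ for all $0\le i\le n$, where $q^{\alpha_i}$ acts on $M_\mu$ by $q^{(\alpha_i,\mu)}$.

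\begin{lem}\label{lem:group}
If $M,M'$ have highest weights $\lambda,\lambda'$, then $\cP_i(t)$ acts on $M_\lambda\otimes M'_{\lambda'}\subset M\boxtimes M'$ by $\cP_i(t)\otimes\cP_i(t)$.
\end{lem}
\begin{proof}
By the quantum binomial formula, $e_j^{(r)}$ acts by $\sum_{a+b=r}q_j^{ab}e_j^{(a)}q^{b\alpha_j}\otimes e_j^{(b)}$. Thus $\cP_{i,r}(v\otimes v')$ is a combination of terms $yv\otimes y'v'$, where the words $y,y'$ are obtained by splitting each exponent of $\cP_{i,r}$ in two. In a nonzero term, $y$ and $y'$ have weights $d\delta$ and $d'\delta$, because $\lambda,\lambda'$ are highest weights. For $i=n$ this already forces $y=\cP_{n,d}$ and $y'=\cP_{n,d'}$.

For $i<n$ we have $d+d'=2r$ and
\[
y=\big(e_i^{(d-c_i)}\cdots e_{n-1}^{(d-c_{n-1})}\big)\,e_n^{(d)}\,\big(e_{n-1}^{(c_{n-1})}\cdots e_i^{(c_i)}\big)\,\big(e_{i-1}^{(d)}\cdots e_0^{(d)}\big)
\]
for some $c_j$. If $e_{j+1}v''=0$, then $e_{j+1}^be_j^av''=\Ad_{e_{j+1}}^b(e_j^a)v''$. By the Serre relations and the Leibniz rule, this vanishes for $b>a|a_{j+1,j}|$. Since $e_{j+1}$ commutes with $e_0,\dots,e_{j-1}$ and kills $v$, we see that $yv\ne0$ requires $c_i\ge\dots\ge c_{n-1}\ge d/2$. Likewise $r-c_j\ge d'/2$. Hence all $c_j=d/2$.

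In both cases, then, only the terms $\cP_{i,a}v\otimes\cP_{i,b}v'$ with $a+b=r$ survive. Moving the operators $q^{\alpha_j}$ to the right shows that the coefficient is $q^{ab(\beta,\beta)/2+b(\beta,\lambda)}$, where $\beta\in\{\delta,2\delta\}$ is the weight of $\cP_{i,1}$. This equals $1$. No sign arises in collecting the tensor $\cP_{i,a}\otimes\cP_{i,b}$, since $e_0$ occurs only in the last factor of $\cP_{i,r}$.
\end{proof}

Let $S$ be the even space with basis $s_\mu$, $\mu\in\{\pm\frac12\}^n$. For $0\le i\le n$ put $E_is_\mu=s_{\mu+\alpha_i}$ and $F_is_\mu=s_{\mu-\alpha_i}$. Here $\delta$ is read as $0$, and vectors with other labels are zero. Let $\eta$ be an odd involution of $\K^{1|1}$. On $W_n=S\otimes\K^{1|1}$ set $e_i=E_i$, $f_i=F_i$, $k_i=q^{\alpha_i}$ for $i\ge1$, and
\[
e_0=E_0\otimes\eta,\qquad f_0=\sqrt{-1}\,\frac{q+1}{q-1}\,F_0\otimes\eta,\qquad k_0=\sqrt{-1}\,q^{-\epsilon_1}.
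\]
We have $E_iF_j=F_jE_i$ for $i\ne j$, and $E_0F_0+F_0E_0=1$. So \eqref{eq:chev} holds, and $W_n$ is a module by Lemma \ref{lem:rank1}(3). We call the $W_n(a)$ \emph{spin modules}. They have highest weight $\omega_n$, and on the highest weight space $\cP_n(t)=1+a\eta t$ and $\cP_j(t)=1$ for $j<n$.

\begin{lem}\label{lem:fund}
For $1\le i<n$, some tensor product of two spin modules has a submodule $W_i$ of highest weight $\omega_i$ with one dimensional highest weight space, on which $\cP_j(t)=1+\delta_{ij}t$.
\end{lem}
\begin{proof}
Over $\Uq(\dot\g)$ we have $S\otimes S=\bigoplus_{j=0}^nV_j$, where $V_j$ is simple of highest weight $\epsilon_1+\dots+\epsilon_j$. On $W_n\boxtimes W_n(a)$,
\[
e_0=X\otimes\eta_1+aY\otimes\eta_2,\qquad X=E_0\otimes1,\quad Y=q^{\alpha_0}\otimes E_0,
\]
where $\eta_1,\eta_2$ are anticommuting odd involutions.

The operator $X$ commutes with $f_1,\dots,f_n$. It is therefore a lowest weight vector of weight $-\epsilon_1$ for the adjoint action on ${\rm End}(S\otimes S)$, and generates a copy of $V_1$. For $j<n$, $V_{j'}$ occurs in $V_1\otimes V_j$ only if $j'=j\pm1$. Hence $XV_j\subset V_{j-1}\oplus V_{j+1}$ for $j<n$, with $V_{-1}=0$.

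The braiding $\check R$ of $S\otimes S$ is the composite of the flip, the operator $s_\mu\otimes s_{\mu'}\mapsto q^{-(\mu,\mu')}s_\mu\otimes s_{\mu'}$, and the quasi-$R$-matrix, whose first tensor factors are polynomials in $f_1,\dots,f_n$ \cite[Chapter 7]{Ja}. The first two maps conjugate $Y$ into $X$, and the third commutes with $X$. So $Y=\check R^{-1}X\check R$. As $\check R$ is a nonzero scalar on each $V_j$, every block $V_j\to V_{j'}$ of $Y$ is a nonzero multiple of the same block of $X$.

We can thus choose $a$ so that the block of $e_0$ from $V_i$ to $V_{i+1}$ has second tensor factor $\eta_1+\sqrt{-1}\,\eta_2$. This element has square zero. Take a simple submodule $C=C_{\bar0}\oplus C_{\bar1}$ of $\K^{1|1}\otimes\K^{1|1}$ for $\eta_1,\eta_2$. Both summands are lines, and one of them, $C_{\bar p}$ say, is killed by $\eta_1+\sqrt{-1}\,\eta_2$. Then
\[
W_i=\bigoplus_{j=0}^iV_j\otimes C_{\overline{p+i-j}}
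\]
is stable under $\U^+$, and is a submodule by Lemma \ref{lem:borel}(1).

When $\cP_{i,1}$ is applied to the weight $\omega_i$, each of its factors $e_j^{(m)}$ meets a vector in $W_i[-m]$ for the $j$-th triple. So $\cP_{i,1}$ acts by a nonzero scalar, which a twist $W_i(a')$ makes equal to $1$. The other coefficients vanish by \eqref{eq:vanish}.
\end{proof}

\subsubsection{The algebra acting on highest weight spaces}
For $\bfm=(m_1,\dots,m_n)\in\Z_{\ge0}^n$ consider the modules
\begin{equation}\label{eq:standard}
W=\Big(\mathop{\boxtimes}_{i<n}\ \mathop{\boxtimes}_{j\le m_i}W_i(a_{ij})\Big)\boxtimes W_n(a_1)\boxtimes\dots\boxtimes W_n(a_{m_n}),
\end{equation}
of highest weight $\lambda=\sum m_i\omega_i$. Let $R_\bfm$ be the polynomial superalgebra in central even variables $y_{ij}$ $(i<n,\ j\le m_i)$ and pairwise anticommuting odd variables $\xi_1,\dots,\xi_{m_n}$, with no relation on the squares $\xi_j^2$. It acts on $W_\lambda$ by $y_{ij}\mapsto a_{ij}^2$ and $\xi_j\mapsto a_j\eta_j$, where $\eta_j$ is $\eta$ in the $j$-th spin factor. As the parameters vary, these actions are jointly faithful.

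A word of weight $d\delta$ acts on the highest weight space of $W_n(a)$ by a fixed multiple of $(a\eta)^d$. On that of $W_i(a)$, $i<n$, it acts by a fixed multiple of $a^d$, which is zero for odd $d$ by parity. Expanding the coproduct, we see that each element of $\cA$ acts on all the spaces $W_\lambda$ through one element of $R_\bfm$. This defines a homomorphism $\Psi_\bfm:\cA\to R_\bfm$. By Lemma \ref{lem:group},
\begin{equation}\label{eq:Psi}
\Psi_\bfm(\cP_i(t))=\prod_j(1+y_{ij}t)\quad(i<n),\qquad
\Psi_\bfm(\cP_n(t))=(1+\xi_1t)\cdots(1+\xi_{m_n}t).
\end{equation}

\begin{prop}\label{prop:A}
The monomials in the $\cP_{i,r}$ $(r\ge1)$, ordered in any fixed way, form a basis of $\cA$. The kernel of $\Psi_\bfm$ is spanned by those containing a factor $\cP_{i,r}$ with $r>m_i$.
\end{prop}
\begin{proof}
By \eqref{eq:Psi}, $\Psi_\bfm$ kills the monomials containing such a factor. It sends the others to elements with distinct lexicographic leading monomials. Taking $\bfm$ large shows that all the ordered monomials are linearly independent. There are $N_d$ of them in $\cA_d$, so both assertions follow once we know that $\dim\cA_d\le N_d$.

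The space $\cA_d$ is spanned by the words of weight $d\delta$. These satisfy the linear relations coming from \eqref{eq:serre} and from $J$, whose coefficients lie in $\Z[q^{\pm1}]$. The rank of this system cannot increase when we set $q=1$. By Proposition \ref{prop:known}(1), $\dim\cA_d$ is therefore at most the dimension of the analogous quotient of $\U(\mathfrak n^+)_{d\delta}$.

Order a PBW basis of $\U(\mathfrak n^+)$ with the root vectors of negative height on the left, the imaginary ones in the middle, and those of positive height on the right. Every real root has nonzero height. A PBW monomial of weight $d\delta$ involving a real root thus ends with a factor of positive height, and vanishes in the quotient. The other monomials have generating function
\[
\prod_{r\text{ odd}}\frac{1+t^r}{1-t^{2r}}\ \prod_{r\ge1}\frac1{(1-t^{2r})^n},
\]
which equals \eqref{eq:N}.
\end{proof}

\begin{rem}
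The $\Psi_\bfm$ are jointly injective. It follows from \eqref{eq:Psi} that $h_{i,r}\mapsto\cP_{i,r}$, $h_r\mapsto(-1)^{r(r-1)/2}\cP_{n,r}$ is an isomorphism $\cH\cong\cA$.
\end{rem}

\subsubsection{Clifford modules}
The following lemma should be compared with the analysis in \cite{PS}.

\begin{lem}\label{lem:cl}
Let $b_1,\dots,b_m\in\K^\times$ and $\cP(t)=(1+\xi_1t)\cdots(1+\xi_mt)\in\Cl(b_1,\dots,b_m)[t]$.
\begin{enumerate}
\item If $b_i+b_j\ne0$ for all $i,j$, the coefficients of $\cP(t)$ generate the Clifford algebra.
\item If $b_j+b_{j+1}\ne0$, there is an isomorphism, preserving $\cP(t)$, with the Clifford algebra in which $b_j$ and $b_{j+1}$ are interchanged.
\item If $b_j+b_{j+1}=0$, every nonzero module has a finite filtration which is stable under $\cP(t)$ and under the $\xi_i$ with $i\ne j,j+1$, such that $(1+\xi_jt)(1+\xi_{j+1}t)$ acts on each layer by $1+b_jt^2$ or by $1-b_jt^2$. Both signs occur.
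\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $p_1,p_2$ be the coefficients of $t,t^2$. The map $D=\frac12[p_2,\,\cdot\,]$ preserves the span $E$ of the $\xi_k$, since
\[
D\xi_k=b_k\Big(\sum_{i<k}\xi_i-\sum_{i>k}\xi_i\Big).
\]
If the $D^rp_1$ do not span $E$, there is a nonzero $\varphi\in E^*$ with $\varphi(p_1)=0$ and $\varphi D=a\varphi$ for some $a$. The numbers $\varphi_k=\varphi(\xi_1+\dots+\xi_k)$ then satisfy
\[
\varphi_0=\varphi_m=0,\qquad (a-b_k)\varphi_k=(a+b_k)\varphi_{k-1}.
\]
Let $i$ be the first index with $\varphi_i\ne0$, and let $j>i$ be the first later index with $\varphi_j=0$. Then $b_i=a=-b_j$, a contradiction.

For the other parts put $\zeta=\xi_j+\xi_{j+1}$ and $\tau=\xi_j\xi_{j+1}$. Then $(1+\xi_jt)(1+\xi_{j+1}t)=1+\zeta t+\tau t^2$, with $\zeta^2=b_j+b_{j+1}$ and $\zeta\tau=-\tau\zeta$.

(2) The elements $\zeta\xi_{j+1}\zeta^{-1}$ and $\zeta\xi_j\zeta^{-1}$ anticommute with each other and with the remaining $\xi_i$. Their squares are $b_{j+1}$ and $b_j$, their sum is $\zeta$, and their product is $\tau$. Take them as new generators.

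(3) Now $\zeta^2=0$ and $\tau^2=b_j^2$. The kernel of $\zeta$ is stable under $\tau$ and the remaining $\xi_i$, and $\zeta$ vanishes on it and on the quotient. Split both spaces into eigenspaces of $\tau$, which commutes with the remaining $\xi_i$. Both eigenvalues $\pm b_j$ occur, since the invertible element $\xi_j$ anticommutes with $\tau$.
\end{proof}

\subsubsection{Completion of the proof}
\emph{Existence.} Given $\bP$, write $Q(t)=\prod_k(1+c_kt)$. Choose \eqref{eq:standard} so that $P_i(t)=\prod_j(1+a_{ij}^2t)$ for $i<n$, and so that the $a_j^2$ are
\[
b_1,\dots,b_\ell,\ c_1,-c_1,\ c_2,-c_2,\ \dots .
\]
The highest weight of $W$ is then the weight $\lambda$ in the theorem. Apply Lemma \ref{lem:cl}(3) to each pair $c_k,-c_k$. Since the $\cP_{i,r}$ generate $\cA$, this shows that $C(\bP)$ is, up to $\Pi$, an $\cA$-subquotient of $W_\lambda$. It is simple by Lemma \ref{lem:cl}(1). By Lemma \ref{lem:borel}(2), the composition factors of $W_\lambda$ over $\cA$ are the nonzero $\lambda$-weight spaces of the composition factors of $W$. One of the latter, normalised by some $\iota_\varepsilon$, is the required $V(\bP)$. Its uniqueness is Lemma \ref{lem:borel}(3). This proves (1).

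\emph{Exhaustion.} Let $V$ be a normalised simple module, and let $\lambda=\sum m_i\omega_i$ be a weight of maximal height. By \eqref{eq:vanish}, Proposition \ref{prop:A} and Lemma \ref{lem:borel}(2), $V_\lambda$ is a simple module over $B=\Psi_\bfm(\cA)\subset R=R_\bfm$.

Let $Z$ be the algebra of polynomials in the $y_{ij}$ and $\xi_j^2$ which are symmetric in each of the $n$ families of variables. We have
\[
(1+\xi_1t)\cdots(1+\xi_{m_n}t)\cdot(1-\xi_{m_n}t)\cdots(1-\xi_1t)=\prod_j(1-\xi_j^2t^2),
\]
and the coefficients of the second product agree with those of the first up to sign. Hence $Z\subset B$. Moreover $Z$ is central and noetherian, and $R$ is finite over it.

By Schur's lemma, a maximal ideal $\mathfrak m$ of $Z$ kills $V_\lambda$. By the Artin-Rees lemma, $B\cap\mathfrak m^NR\subset\mathfrak mB$ for large $N$. So, up to $\Pi$, $V_\lambda$ is a $B$-subquotient of the finite dimensional module $R/\mathfrak m^NR$. It is therefore a $B$-composition factor of a finite dimensional simple $R$-module.

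On such a module the $y_{ij}$ and $b_j=\xi_j^2$ are scalars. If $b_j=0$, the image of $\xi_j$ is a proper submodule, so $\xi_j=0$ and we discard it. If $b_i+b_j=0$ for some remaining $i<j$, take such a pair with $j-i$ minimal. Lemma \ref{lem:cl}(2) moves $b_i$ next to $b_j$. On passing to layers, Lemma \ref{lem:cl}(3) then replaces the pair by a scalar factor $1\pm b_it^2$. Repeat this until no such pair remains. By Lemma \ref{lem:cl}(1), all the composition factors are of the form $C(\bP)$, up to $\Pi$. Lemma \ref{lem:borel}(3) now gives $V\cong V(\bP)$ or $\Pi V(\bP)$.

\emph{Distinctness.} The module $C(\bP)$ clearly determines $P_1,\dots,P_{n-1}$. By \eqref{eq:hw}, the series $\cP_n(t)\sum_r(-1)^{r(r+1)/2}\cP_{n,r}t^r$ acts on it by $F(t^2)$, where
\[
F(t)=P_n(t)Q(t)Q(-t).
\]
Now $F(t)/F(-t)=P_n(t)/P_n(-t)$, and the right side is in lowest terms. So $P_n$ is determined. Then
\[
\det\cP_n(t)=Q(t^2)^{\dim C(\bP)}\det\big((1+\xi_1t)\cdots(1+\xi_\ell t)\big)
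\]
determines $Q$, as $Q(0)=1$. None of these invariants is changed by $\Pi$. With Lemma \ref{lem:norm}, this proves (2).

Finally, the value of $\gamma$ in (3) follows from Lemma \ref{lem:norm}. A simple module of a nondegenerate Clifford superalgebra on $\ell$ generators is isomorphic to its parity shift exactly when $\ell$ is odd. Lemmas \ref{lem:cl}(1) and \ref{lem:borel}(3) transfer this to $V(\bP)$. This completes the proof of Theorem \ref{th:fd}. Corollary \ref{cor:spin} follows from the existence argument and Lemma \ref{lem:fund}. \qed

\end{document}
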